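\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wi}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\inv}{^{-1}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\SK}{\operatorname{SK}_1}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cors}{cor}
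\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Degree four invariants of unitary $\SK$]
{Degree four invariants of unitary $\SK$\\ and of simply connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $K/F$ be a quadratic field extension, and let $A$ be a central simple
$K$-algebra with a unitary involution $\tau$ such that $K^\tau=F$. The reduced
Whitehead group of $A$ and its unitary counterpart are
\[
\SK(A)\,=\,\ker\big(\Nrd\colon K_1(A)\to K^*\big)
\qquad\text{and}\qquad
\SK(A,\tau)\,=\,\Sigma'_\tau(A)\big/\Sigma_\tau(A),
\]
where $\Sigma'_\tau(A)=\{a\in A^*\mid \Nrd(a)\in F\}$ and $\Sigma_\tau(A)$ is
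generated by the $\tau$-symmetric units. They are related by the homomorphism
\[
\alpha\colon \SK(A,\tau)\lra\SK(A),\qquad a\mapsto \tau(a)a\inv .
\]
All fields in this paper have characteristic $0$, and $H^4(L)$ stands for the
Galois cohomology group $H^4(L,\qq/\zz(3))$.

We will construct a degree $4$ cohomological invariant of $\SK(A,\tau)$ for
algebras of every degree, and show that it accounts for the known formulas
expressing unitary $\SK$ by relative Brauer groups. We will also show that
invariants with values in $H^4$ itself are a phenomenon of inner type $A$:
no other absolutely almost simple simply connected group has nonconstant
unramified cohomology in degree~$4$.

Platonov \cite{Pl} computed $\SK$ for tensor products of two cyclic algebras
over a field $K=k((s))((t))$, and Yanchevski\u\i\ \cite{Y} did the same for
unitary $\SK$, with $F=\ell((s))((t))$. Wadsworth \cite[Th.~7.3]{W} extended
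the unitary formula to semiramified division algebras $D$ whose residue field
$M$ is bicyclic over $k$. His result is
\begin{equation}\label{wformula}
\SK(D,\tau)\ \cong\ \Br(M/k;\ell)\big/\big[\Dec(M/k;\ell)+\lan[I]\ran\big].
\end{equation}
Here $\Br(M/k;\ell)$ consists of the classes in $\Br(k)$ which are split by $M$
and killed by $\cors_{k/\ell}$, its subgroup $\Dec(M/k;\ell)$ is generated by
the $\Br(L/k;\ell)$ with $L\subseteq M$ cyclic over $k$, and $I$ is the
inertial part of $D$.

Suslin \cite{S1} proposed that Platonov's isomorphism should be the double
residue of a homomorphism
\begin{equation}\label{suslin}
\SK(A)\ \lra\ H^4(K)\big/\,[A]\cup K_2(K)
\end{equation}
defined over an arbitrary field. Following work of Rost and of Merkurjev
\cite{M2} in degree $4$, he constructed such a map in \cite{S2}. Kahn and
Levine gave another construction in \cite[\S6.9]{KL}, and we write $\kappa_A$
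for their map. Kahn \cite{K} studied the invariants with values in $H^4(K)$
itself, and proved that they form a finite cyclic group. These invariants are
compared in \cite{Wo}.

On the unitary side, Merkurjev \cite{M3} treated algebras of degree $4$.
Wadsworth asked in \cite[\S1]{W} whether the results of Suslin and Kahn have
unitary versions in general. One can of course compose \eqref{suslin} with
$\alpha$. When $\deg(A)$ is odd this loses nothing, since $\alpha$ is then
injective. But Wadsworth showed in \cite[\S8]{W} that $\alpha$ can have a
kernel, so no invariant obtained in that way can explain \eqref{wformula}.

Our main purpose is to answer his question. Let
$H^4(K;F)=\ker\big(\cors\colon H^4(K)\to H^4(F)\big)$. In Th.~\ref{main} we
construct a natural homomorphism
\begin{equation}\label{theta}
\vt\colon\ \SK(A,\tau)\ \lra\ H^4(K;F)\big/\,[A]\cup K_2(F)
\end{equation}
which lifts $\pm\kappa_A\circ\alpha$. Note that the indeterminacy has shrunk
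from $K_2(K)$ to $K_2(F)$. In Th.~\ref{bicyclic} we prove that for the
algebras in \eqref{wformula} the double residue of $\vt$ is an isomorphism
onto the right side of \eqref{wformula}. Thus $\vt$ is injective for them,
whatever their degree. The two terms in the denominator of \eqref{wformula}
together make up the residue of $[D]\cup K_2(F)$.

For Kahn's invariants the answer is negative, and for a general reason.
Th.~\ref{vanishing} shows that if $G$ is absolutely almost simple and simply
connected, then
\begin{equation}\label{nr}
H^4_{\mathrm{nr}}\big(F(G)/F,\qq/\zz(3)\big)\,=\,H^4(F)
\qquad\text{unless $G$ has inner type $A$.}
\end{equation}
The corresponding statement in degrees $\le 3$, with no exceptions, is due to
Merkurjev \cite{M2}. Our proof starts from the calculation of \'etale motivic
cohomology in \cite[\S9]{K}, and adds a determination of $\CH^3(G)$. For
special unitary groups, the theorem is what forces $\vt$ to take values in
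$H^4(K;F)$. It also implies that every invariant of Kahn's kind factors through
$\alpha$ (Remark~\ref{nokahn}).

In the last section we show that $\alpha$ can lose everything. There is a
biquaternion division algebra $D$ with
\[
\SK(D)\,=\,1\qquad\text{and}\qquad \SK(D,\tau)\,\cong\,\zz/2\zz
\]
(Th.~\ref{example}), and its unitary Whitehead group is detected by $\vt$.

We should say what is not proved here. We have no injectivity theorem for $\vt$
beyond Th.~\ref{bicyclic}, and we have not compared $\vt$ with the invariant of
\cite{M3}. Suslin's conjecture on the generic nontriviality of $\SK$ is now a
theorem of Baek and Merkurjev \cite{BM}. His other conjecture, that the
Whitehead groups vanish over fields of cohomological dimension $3$, is not
settled by our results.

\section{Simply connected groups and their $K_2$-extensions}\label{background}

We first recall what is needed from motivic cohomology. On smooth varieties
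over $F$, let $\cK_2$ and $\cH^4$ be the Zariski sheaves associated to $K_2$
and to $H^4_\et(-,\qq/\zz(3))$. Let $\zz(w)$ be the motivic complex, and let
$\zz(w)_\et$ be the derived direct image of its \'etale version on the Zariski
site. The norm residue theorem \cite{V} gives
$\zz(w)\cong\tau_{\le w+1}\zz(w)_\et$. The top cohomology sheaf of $\zz(2)$ is
$\cK_2$, in degree $2$, and the fifth cohomology sheaf of $\zz(3)_\et$ is
$\cH^4$. So for $X$ smooth there is a natural exact sequence
\begin{equation}\label{seq}
H^5_\et(X,\zz(3))\to H^0(X,\cH^4)\to \CH^3(X)\to H^6_\et(X,\zz(3))
\to H^6(X,\tau_{\ge5}\zz(3)_\et),
\end{equation}
and the last group contains $H^1(X,\cH^4)$.

Suppose $\delta\colon\zz(2)\to\zz(3)_\et[3]$ is a map of complexes, or merely
of the associated sheaves of spectra. It induces
$\delta_*\colon\cK_2\to\cH^4$. Because $\zz(2)$ lies in degrees $\le2$ and
$(\tau_{\ge5}\zz(3)_\et)[3]$ lies in degrees $\ge2$, the composite of $\delta$
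with truncation factors canonically as
\begin{equation}\label{trunc}
\zz(2)\lra\cK_2[-2]\overset{\delta_*}\lra\cH^4[-2]\lra
(\tau_{\ge5}\zz(3)_\et)[3].
\end{equation}

Now let $G=G_1\times\ldots\times G_r$, with each $G_i$ absolutely almost simple
and simply connected over $F$. Write $\ov G$ for $G$ over an algebraic closure.
A tilde on a cohomology group of $G$ denotes the kernel of evaluation at the
identity. We use the following facts.

\begin{enumerate}[\upshape (G1)]
\item $H^1(G,\cK_2)$ is free on canonical classes $c(G_1),\ldots,c(G_r)$, and
is unchanged by field extension. These classes also give a base of
$H^3(\ov G,\mu_m^{\otimes2})$ for every $m$. See \cite{EKLV}.
\item If $r=1$, the $\cK_2$-torsor with class $c=c(G)$ is a central extension
$E$ of $G$ by $\cK_2$. For each field $L\supseteq F$ it gives a central
extension $1\to K_2(L)\to E(L)\to G(L)\to 1$. For $G=\SL_N$ with $N\ge3$ this
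is the Steinberg extension, up to the sign in the identification of the kernel.
See \cite[\S4]{BD}.
\item $K_0(G)=\zz$. See \cite{M1} and \cite{Pa}.
\item The rational motive of $\ov G$ is $\bigotimes_d(\qq\oplus\qq(d)[2d-1])$,
where $d$ runs over the degrees of the basic invariants of the Weyl group.
See \cite{Bi}.
\end{enumerate}

Let $z(G_i)\in\CH^3(G_i)$ be the image of $c(G_i)$ under the differential
$d_2\colon H^1(G_i,\cK_2)\to\CH^3(G_i)$ of the Brown--Gersten--Quillen
spectral sequence. The use of (G3) in the next lemma follows Merkurjev, and
part (ii) is essentially in \cite[\S9]{K}.

\begin{lemma}\label{low}
With $G$ as above:
\begin{enumerate}[\upshape (i)]
\item $\CH^3(G)$ is killed by $2$, and is generated by the pullbacks of the
$z(G_i)$.
\item $\wi H^5_\et(G,\zz(3))$ embeds in $\bigoplus_i\wi H^5(G_i,\qq(3))$. The
$i$-th summand is zero unless $G_i$ has inner type~$A$.
\item If $r=1$, the map $\Br(F)\to H^5(G,\qq/\zz(3))$ given by
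$\beta\mapsto\beta\cup c$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (G3), the map from $\CH^3(G)$ to the third graded piece of $K_0(G)$ is
zero. Its kernel is always killed by $2$, by Riemann--Roch. The only
differentials into $\CH^3(G)$ are $d_2$ and a differential from the units,
which vanishes because units lift to $K_1(G)$. So $d_2$ is onto.

(ii), (iii) The compact Lie group corresponding to $\ov G$ is $2$-connected and
has $H_4(-,\zz)=0$. Hence $H^q(\ov G,\qq/\zz)=0$ for $q=1,2,4$. By (G1),
$H^3(\ov G,\qq/\zz(3))$ is a sum of $r$ copies of $\qq/\zz(1)$. The
Hochschild--Serre spectral sequence now gives (iii), and also
\[
\wi H^4(G,\qq/\zz(3))\ =\ \textstyle\bigoplus_i\,(F^*\otimes\qq/\zz)\cup c(G_i).
\]
These classes come from $H^4(G,\qq(3))$, so $\wi H^5_\et(G,\zz(3))$ is
torsion-free. It therefore embeds in $\wi H^5(G,\qq(3))$, which is the group of
Galois invariants of $\wi H^5(\ov G,\qq(3))$. By (G4) the latter has one
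generator for each basic invariant of degree $3$, that is, for each factor of
type $A_n$ with $n\ge2$. The outer automorphism of such a factor changes the
sign of its generator.
\end{proof}

From now on $G$ is absolutely almost simple and simply connected. For
$\beta\in\Br(F)$, a {\it $\beta$-invariant} of $G$ is a morphism of sheaves
$f\colon E\to\cH^4$ such that
\[
f(1)=0\qquad\text{and}\qquad f(ye)=\beta\cup y+f(e)\quad\text{for }y\in\cK_2 .
\]
This is a normalized trivialization of the $\cH^4$-torsor on $G$ induced from
$E$. So one exists if and only if $\beta\cup c=0$ in $H^1(G,\cH^4)$. The
$0$-invariants are the elements of $\wi H^0(G,\cH^4)$, which are the invariants
considered by Kahn. A $\beta$-invariant yields natural maps $E(L)\to H^4(L)$,
and hence maps $G(L)\to H^4(L)/\beta\cup K_2(L)$ of the kind considered by
Suslin.

\begin{corollary}\label{additive}
Every $\beta$-invariant is a homomorphism.
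\end{corollary}

\begin{proof}
The expression $f(ee')-f(e)-f(e')$ depends only on the images of $e$ and $e'$
in $G$. It is thus a section of $\cH^4$ on $G\times G$ which vanishes on
$G\times1$ and on $1\times G$. For $X=G\times G$, the classes vanishing on
these two subvarieties form a direct summand of the sequence \eqref{seq}. By
Lemma~\ref{low}, this summand is zero in $H^5_\et(X,\zz(3))$ and in $\CH^3(X)$.
So it is zero in $H^0(X,\cH^4)$.
\end{proof}

\section{Vanishing of degree four invariants}\label{vanish}

We count type $B_2$ as $C_2$, and $D_3$ as $A_3$.

\begin{lemma}\label{ch3}
If $G$ is neither of inner type $A$ nor of type $C$, then
$\CH^3(G)\cong\zz/2\zz$, generated by $z(G)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{low}(i) we need only see that $z(G)\ne0$, and for this we may
extend scalars. If $G$ is not of type $A$, then $\CH^3(\ov G)\ne0$ by the
tables in \cite{Kac}. Since $z(\ov G)$ generates that group, it is nonzero.

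Suppose $G$ has outer type $A$, with associated quadratic extension
$F(\sqrt d\,)$. After passing to the function field of the variety of Borel
subgroups, $G$ is quasi-split and still of outer type. It then contains the
special unitary group $G'$ of the hermitian form $\lan1,-1,1\ran$, embedded so
that $c(G)$ restricts to $c(G')$. So $z(G)$ restricts to $z(G')$, and it
suffices to show that $\CH^3(G')\ne0$.

The stabilizer in $G'$ of the third base vector is $\SL_2$, and its orbit is
the affine quadric $Q$ with equation $\varphi=1$, where
$\varphi=\lan1,-d\ran\otimes\lan1,-1,1\ran$. The projective closure $\ov Q$ is
a split quadric of dimension $5$, so $\CH_2(\ov Q)$ is infinite cyclic,
generated by a plane. The quadric $Q_\infty=\ov Q\setminus Q$ has dimension $4$
and discriminant $d$. Its two families of planes are conjugate, so all its
$2$-cycles have even degree. Therefore $\CH^3(Q)\ne0$, while $\CH^1(Q)=0$. The
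$\SL_2$-torsor $G'\to Q$ is an affine bundle over the complement of the zero
section in a vector bundle $V$ of rank $2$. Hence
$\CH^3(G')=\CH^3(Q)/c_2(V)\CH^1(Q)\ne0$.
\end{proof}

\begin{theorem}\label{vanishing}
Let $G$ be an absolutely almost simple simply connected group over $F$.
\begin{enumerate}[\upshape (i)]
\item If $G$ is neither of inner type $A$ nor of type $C$, then
$H^0(G,\cH^4)=H^4(F)$, and $G$ has no $\beta$-invariant with $\beta\ne0$.
\item If $G$ is not of inner type $A$, then
$H^4_{\mathrm{nr}}(F(G)/F,\qq/\zz(3))=H^4(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\beta\in\Br(F)$. Choose an extension $L$ in which $F$ is algebraically
closed, such that $G_L$ is quasi-split and $\beta_L=0$. Lemma~\ref{ch3} applies
to both $G$ and $G_L$, so
\begin{equation}\label{chinj}
\CH^3(G)\to\CH^3(G_L)\quad\text{is injective.}
\end{equation}
The points of a quasi-split simply connected group over any field are generated
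by unipotent elements. So over $L(G)$ the generic point of $G_L$ is joined to
$1$ by a chain of affine lines. Since $\cH^4$ is homotopy invariant and its
sections are determined by their generic values, $\wi H^0(G_L,\cH^4)=0$.

Take $u\in\wi H^0(G,\cH^4)$. Its image in $\CH^3(G)$ dies over $L$, so is zero
by \eqref{chinj}. By \eqref{seq}, $u$ comes from $\wi H^5_\et(G,\zz(3))$, which
is zero by Lemma~\ref{low}(ii). Thus $u=0$.

Now suppose $G$ has a $\beta$-invariant, so that $\beta\cup c=0$ in
$H^1(G,\cH^4)$. Let $v$ be the image of $\beta\cup c$ in $H^6_\et(G,\zz(3))$.
Apply \eqref{trunc} to cup product with $\beta\in H^3_\et(F,\zz(1))$. It shows
that $v$ dies in the last term of \eqref{seq}, so $v$ is the class of some
$z\in\CH^3(G)$. We have $v_L=0$ and $\wi H^0(G_L,\cH^4)=0$, so $z_L=0$ by
\eqref{seq}. Hence $z=0$ by \eqref{chinj}, and $v=0$. The map
$\wi H^5(G,\qq/\zz(3))\to H^6_\et(G,\zz(3))$ is injective, as
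$\wi H^5(G,\qq(3))=0$. So $\beta=0$ by Lemma~\ref{low}(iii).

(ii) Unramified classes lie in $H^0(G,\cH^4)$, so only type $C$ remains. Those
groups are rational varieties, by the Cayley transform.
\end{proof}

\section{The invariant for unitary $\SK$}\label{construction}

We begin by lifting the map $\kappa_A$ to the central extension $E$. The input
is the following result of Kahn and Levine \cite[\S\S6.5, 6.9]{KL}. Let $A$ be a
central simple $K$-algebra. On smooth $K$-varieties, the $K$-theory
$K(X;A)$ of $\mathcal O_X\otimes A$-modules has a natural filtration whose
layers, after \'etale sheafification, are the $\zz(w)_\et[2w]$ for $w\ge0$. For
$A$ split it is the usual motivic filtration. The first connecting map sends
$1\in\zz$ to $\pm[A]\in H^3_\et(K,\zz(1))$. The filtration is compatible with
multiplication by units, so the connecting map
\[
\delta\colon\zz(2)_\et\lra\zz(3)_\et[3]
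\]
induces cup product with $\pm[A]$ from $\cK_2$ to $\cH^4$.

Let $\mathbf K$ be the quotient of the \'etale theory made of the layers
$0\le w\le3$, and let $\mathbf E\to\mathbf K$ be the part made of the layers
$w=2,3$. For a field $L\supseteq K$ we have $H^3_\et(L,\zz(2))=0$, so
$\pi_1\mathbf E(L)=H^4(L)/[A]\cup K_2(L)$. An element of $\SK(A_L)$ lifts
uniquely from $\pi_1\mathbf K(L)$ to $\pi_1\mathbf E(L)$, and this lift is its
image under $\kappa_A$.

\begin{proposition}\label{lift}
The group $G=\SL_1(A)$ has an $[A]$-invariant $\Theta$ such that the induced
maps $G(L)\to H^4(L)/[A]\cup K_2(L)$ are $\pm\kappa_A$.
\end{proposition}

\begin{proof}
The tautological point of $G$ gives a class in $K_1(G;A)$ which vanishes at
$1$. The units on $G$ are constant, so the layers $w=0,1$ contribute nothing to
the reduced $\pi_1$ and $\pi_2$ on $G$. Hence the class lifts uniquely to a
reduced class $\xi\in\pi_1\mathbf E(G)$.

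The image of $\xi$ in $H^3_\et(G,\zz(2))=H^3(G,\zz(2))=H^1(G,\cK_2)$ is
$\pm c$. Indeed, by (G1) this can be checked after splitting $A$ and
restricting to $\SL_2$. There the tautological class is the standard generator
of the reduced $K_1$ of $\SL_2\simeq\mathbb A^2\setminus\{0\}$, and its leading
term generates $H^3(\SL_2,\zz(2))$.

Thus $\pm\xi$ consists of the class $c$ together with a nullhomotopy of
$\delta(c)$. By \eqref{trunc}, it determines an element of the first
hypercohomology group of $G$ with coefficients in the two-term complex
$\delta_*\colon\cK_2\to\cH^4$. Such an element is a $\cK_2$-torsor, here $E$,
with a trivialization of the induced $\cH^4$-torsor. After adjusting the sign,
this is an $[A]$-invariant. Its reduction at $x\in G(L)$ is
$\pm x^*\xi=\pm\kappa_A(x)$.
\end{proof}

Now let $\tau$ be a unitary $K/F$-involution on $A$. Choose $\nu\in K^*$ with
$\tau(\nu)=-\nu$. For the rest of the paper, $G$ is the special unitary group
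of the skew-hermitian form on $A^3$ with matrix
\[
h\ =\ \begin{pmatrix}\nu&0&0\\0&0&1\\0&-1&0\end{pmatrix},
\]
and $E$ is its extension by $\cK_2$. Then $G$ has outer type $A$ over $F$, and
$G_K=\SL_1(M_3(A))$. Prop.~\ref{lift}, applied to $M_3(A)$, gives a
homomorphism $\Theta\colon E(K)\to H^4(K)$. The point is that $E$ is defined
over $F$. So each $g\in G(F)$ has a lift $\wi g\in E(F)$, unique up to
$K_2(F)$, and we can set
\begin{equation}\label{thetaG}
\vt_G(g)\ =\ \Theta(\wi g)\ \in\ H^4(K)\big/\,[A]\cup K_2(F).
\end{equation}
For $a\in\Sigma'_\tau(A)$, let $g_a=\diag(1,a,\tau(a)\inv)\in G(F)$.

\begin{theorem}\label{main}
The rule $a\mapsto\vt_G(g_a)$ defines a homomorphism
\[
\vt\colon\ \SK(A,\tau)\ \lra\ H^4(K;F)\big/\,[A]\cup K_2(F),
\]
natural for field extensions of $F$ linearly disjoint from $K$. Its composite
with the map to $H^4(K)/[A]\cup K_2(K)$ is $\pm\kappa_A\circ\alpha$.
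\end{theorem}

\begin{proof}
By Cor.~\ref{additive}, $\vt_G$ is a homomorphism, and so is $a\mapsto g_a$.
For $b=\tau(b)$ in $A$, the matrices
$e^+(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and
$e^-(b)=\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$, placed in
the last two coordinates, lie in $G(F)$. They are commutators there; for
instance, $e^+(b)=[g_2,e^+(b/3)]$. If $b$ is a unit, then $g_b=w(b)w(-1)$,
where $w(b)=e^+(b)e^-(-b\inv)e^+(b)$. So $\vt_G(g_b)=0$, and $\vt$ is well
defined on $\SK(A,\tau)$.

Since $A$ has a $K/F$-involution, $\cors_{K/F}[A]=0$. By the projection
formula, $[A]\cup K_2(F)\subseteq H^4(K;F)$, and $\cors_{K/F}\circ\,\Theta$ is
a $0$-invariant of the $F$-group $G$. It vanishes by Th.~\ref{vanishing}(i).
Hence $\Theta(E(F))\subseteq H^4(K;F)$.

Naturality is clear. The last assertion holds because the class of $g_a$ in
$K_1(A)$ is $\alpha(a)\inv$.
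\end{proof}

\begin{remark}\label{nokahn}
Let $F'$ be a finite extension of $F$, and let $u\in\wi H^0(G_{F'},\cH^4)$.
If $K$ does not embed in $F'$, then $u=0$ by Th.~\ref{vanishing}(i). If it
does, then $u$ is a homomorphism on $\SL_1(M_3(A\otimes_KF'))$ by
Cor.~\ref{additive}, so it factors through $\SK(A\otimes_KF')$. In either case
$a\mapsto u(g_a)$ factors through $\alpha$. So no invariant of Kahn's kind
detects $\ker(\alpha)$, even after a finite extension of the coefficients.
\end{remark}

\section{Semiramified algebras}\label{semiram}

We now compute $\vt$ for the algebras in \eqref{wformula}. Let $k/\ell$ be a
quadratic extension. Let $M=L_1\otimes_kL_2$ be a field with each $L_i$ cyclic
over $k$, and write $H=\Gal(M/k)=\lan\si\ran\times\lan\rho\ran$, where $\si$
has order $n$ and fixed field $L_2$, and $\rho$ has order $m$ and fixed field
$L_1$. Assume that $M$ is Galois over $\ell$, and that all elements of
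$\Gal(M/\ell)\setminus H$ have order $2$.

We recall some facts from \cite{W}. Let $T$ be the norm one torus of $M/k$, and
let $\cT$ be the $k$-torus of triples
\[
\omega=(u,b_1,b_2)\in M^*\times L_2^*\times L_1^*
\quad\text{with}\quad
N_{M/L_2}(u)=b_1/\rho(b_1),\quad N_{M/L_1}(u)=\si(b_2)/b_2 .
\]
It is an extension of $T$ by $\mathbb G_m^2$. Each $\omega$ defines a crossed
product $A(u,b_1,b_2)$, generated over $M$ by elements $y_1,y_2$ which induce
$\si,\rho$ and satisfy $y_1^n=b_1$, $y_2^m=b_2$, and $[y_1,y_2]=u$. Its Brauer
class $B(\omega)$ is additive in $\omega$. Moreover, $B(\omega)=0$ if and only
if $\omega$ has the form
\begin{equation}\label{psi}
\psi(c_1,c_2)\ =\ \Big(\frac{c_1}{\rho(c_1)}\cdot\frac{\si(c_2)}{c_2},\
N_{M/L_2}(c_1),\ N_{M/L_1}(c_2)\Big),\qquad c_1,c_2\in M^*
\end{equation}
(see \cite[Lemma~3.1 and (3.7)]{W}). These statements hold, with the same
proofs, for the Galois algebra $M\otimes_kk'$ over any field $k'\supseteq k$.

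Let $\mathcal Q=\{q\in M^*\mid N_{M/k}(q)\in\ell\}/\Pi$, where $\Pi$ is
generated by the elements fixed by some member of $\Gal(M/\ell)\setminus H$.
For each $\theta\in\Gal(M/\ell)\setminus H$, \cite[Prop.~6.1]{W} and its proof
give an isomorphism
\begin{equation}\label{Phi}
\Phi_\theta\colon\ \mathcal Q\ \overset\sim\lra\ \Br(M/k;\ell)/\Dec(M/k;\ell).
\end{equation}
It sends $q$ to the class of $B(\omega)$, where
$\omega=(q/\si\rho\theta(q),b_1,b_2)$ is a point of $\cT(k)$ with
$\theta(b_i)=b_i$. Such a point always exists.

Fix $\tau\in\Gal(M/\ell)\setminus H$ and a class $[I]\in\Br(M/k;\ell)$. By
\cite[Lemma~4.1]{W} we may take $I=A(u_0,d_1,d_2)$ with
$u_0\,\si\rho\tau(u_0)=1$ and $\tau(d_i)=d_i$. Set
\[
F=\ell((s))((t)),\qquad K=k((s))((t)),\qquad D=A(u_0,\,d_1s,\,d_2t).
\]
Then $D$ is a semiramified division algebra over $K$, and
\begin{equation}\label{Dclass}
[D]\ =\ [I]+[(L_1,\si,s)]+[(L_2,\rho,t)].
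\end{equation}
The automorphism $\tau$ extends to a $K/F$-involution of $D$ fixing its
generators $y_1$ and $y_2$. By \cite[Th.~7.3]{W} and \cite[Th.~3.5]{HW}, the
inclusion $M\subseteq D$ induces an isomorphism
\begin{equation}\label{wiso}
\mathcal Q\big/\lan\Phi_\tau\inv[I]\ran\ \cong\ \SK(D,\tau).
\end{equation}

For a field $k'\supseteq k$, put $K'=k'((s))((t))$. Let
$\partial\colon H^4(K')\to\Br(k')$ be the double residue, normalized by
$\partial(\beta\cup\{s,t\})=\beta$. Let $N\subseteq K_2(K')$ be generated by
$K_2(k')$ and the symbols having a $1$-unit of the rank $2$ valuation as an
entry. The tame symbols show that
\begin{equation}\label{K2}
K_2(K')/N\ =\ \{s,k'^*\}\oplus\{t,k'^*\}\oplus\zz\{s,t\}
\ \cong\ k'^*\times k'^*\times\zz .
\end{equation}
The $1$-units are divisible, so \eqref{Dclass} gives $\partial([D]\cup N)=0$.
It also gives, for $b\in k'^*$,
\begin{equation}\label{residues}
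\begin{gathered}
\partial([D]\cup\{s,b\})=\pm[(L_2,\rho,b)],\qquad
\partial([D]\cup\{t,b\})=\pm[(L_1,\si,b)],\\
\partial([D]\cup\{s,t\})=[I]+[(L_1,\si,-1)]+[(L_2,\rho,-1)].
\end{gathered}
\end{equation}
The group $\Dec(M/k;\ell)$ is generated by the $(L_1,\si,b)$ and $(L_2,\rho,b)$
with $b\in\ell^*$ (see \cite[\S4]{W}). Hence
\[
\partial\big([D]\cup K_2(F)\big)\ =\ \Dec(M/k;\ell)+\lan[I]\ran .
\]

\begin{theorem}\label{bicyclic}
The double residue of $\vt$ is an isomorphism
\[
\partial\circ\vt\colon\ \SK(D,\tau)\ \overset\sim\lra\
\Br(M/k;\ell)\big/\big[\Dec(M/k;\ell)+\lan[I]\ran\big].
\]
It is induced by $\pm\Phi_\theta$, where $\theta=(\si\rho)\inv\tau$. In
particular, $\vt$ is injective on $\SK(D,\tau)$.
\end{theorem}

The idea of the proof is that $\cT$ is the residue of the central extension
$E$. Take $A=D$ in \S\ref{construction}, and embed $T(k')$ in
$G(K')=\SL_1(M_3(D_{K'}))$ by $u\mapsto\diag(u,1,1)$. Let $\wi T(k')$ be the
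inverse image of $T(k')$ in $E(K')/N$. It is a central extension of $T(k')$ by
the group \eqref{K2}, and $\partial\Theta$ is a homomorphism
$\wi T(k')\to\Br(k')$.

For $a,b\in D_{K'}^*$, let $\lan a,b\ran\in E(K')$ be the commutator of lifts
of $\diag(a,a\inv,1)$ and $\diag(b,1,b\inv)$. It lies over
$\diag([a,b],1,1)$, and $\Theta\lan a,b\ran=0$ because $\Theta$ is a
homomorphism. Inside $E$ we write symbols multiplicatively.

\begin{lemma}\label{lambda}
There are homomorphisms $\lambda\colon\cT(k')\to\wi T(k')$ over $T(k')$,
natural in $k'$, such that
\begin{enumerate}[\upshape (i)]
\item $\lambda\psi(c_1,c_2)=\lan c_1,y_2\ran\lan y_1,c_2\ran$;
\item $\lambda(1,b_1,b_2)=(\{s,b_2\}\{b_1,t\})^{\pm1}$ for $b_1,b_2\in k'^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $k'$ is algebraically closed. Choose a primitive idempotent
$e$ of $M'=M\otimes_kk'$, with corresponding projection
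$\varepsilon\colon M'\to k'$. The elements $e_{ij}=y_1^iy_2^je$, for
$0\le i<n$ and $0\le j<m$, form a base of $D_{K'}e$. This identifies $D_{K'}$
with $M_{nm}(K')$. An element $c\in M'$ becomes the diagonal matrix with
entries $\varepsilon(\si^{-i}\rho^{-j}c)$. Also, $y_1=w_1\Delta_1$ and
$y_2=w_2\Delta_2$, where $w_1,w_2$ are monomial matrices over $k'$. The matrix
$\Delta_1$ is diagonal with entry $s$ where $i=n-1$ and $1$ elsewhere, and
$\Delta_2$ is diagonal with entry $t$ where $j=m-1$ and $1$ elsewhere.

By (G2), $E(K')$ is now a Steinberg group. Lifting to the Steinberg group of
$k'$ gives a homomorphic section $\zeta\colon\SL_{3nm}(k')\to E(K')/N$. The
commutator of lifts of two diagonal matrices $\diag(a_i)$ and $\diag(a_i')$ is
$\prod_i\{a_i,a_i'\}^{\pm1}$, with the fixed sign of (G2)
(see \cite[\S8]{Mi}). Therefore, modulo $N$,
\begin{align*}
\lan y_1,c\ran\ &=\ \zeta\big(\si(c)/c\big)\,
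\big\{s,\ \varepsilon(\si N_{M/L_1}c)\big\}^{\pm1},\\
\lan c,y_2\ran\ &=\ \zeta\big(c/\rho(c)\big)\,
\big\{\varepsilon(\rho N_{M/L_2}c),\ t\big\}^{\pm1}.
\end{align*}
So the homomorphism
\[
\lambda(u,b_1,b_2)\ =\ \zeta(u)\,
\big(\{s,\varepsilon(\si b_2)\}\{\varepsilon(\rho b_1),t\}\big)^{\pm1}
\]
satisfies (i) and (ii). Since $\Br(k')=0$, the map $\psi$ is onto. Thus (i)
shows that $\lambda$ does not depend on $e$, and that it is natural for
$k$-homomorphisms of algebraically closed fields.

For general $k'$, the description \eqref{K2} of the kernel shows that
$\wi T(k')$ is the group of Galois invariants of $\wi T(\ov{k'})$. So $\lambda$
descends to $k'$.
\end{proof}

\begin{lemma}\label{multiple}
There is an integer $j\equiv\pm1\pmod n$ such that
$\partial\Theta\lambda(\omega)=jB(\omega)$ for all $k'$ and all
$\omega\in\cT(k')$.
\end{lemma}

\begin{proof}
Let $\eta\in\cT(k(\cT))$ be the generic point. Over the function field of the
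Severi--Brauer variety of $B(\eta)$, the point $\eta$ lies in the image of
$\psi$. So $\partial\Theta\lambda(\eta)$ vanishes over that field, by
Lemma~\ref{lambda}(i). By Amitsur's theorem,
$\partial\Theta\lambda(\eta)=jB(\eta)$ for some $j$.

Given $\omega\in\cT(k')$, both $\eta$ and $\omega\eta$ are points of $\cT$ over
$k'(\cT)$ which are generic over $k$. The identity holds for each of them, and
hence for their quotient $\omega$. Since $\cT$ has a rational point, $\Br(k')$
injects into $\Br(k'(\cT))$, so the identity holds over $k'$.

Finally, take $\omega=(1,b,1)$ with $b$ transcendental over $k$. Then
$B(\omega)=[(L_1,\si,b)]$ has order $n$, and Lemma~\ref{lambda}(ii) and
\eqref{residues} give $jB(\omega)=\pm B(\omega)$.
\end{proof}

It remains to take account of the involution. Let $\ell'\supseteq\ell$ be
linearly disjoint from $M$, and let $k'=k\ell'$. Because $E$ is defined over
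$F$, the nontrivial automorphism of $K'$ over $\ell'((s))((t))$ acts on
$E(K')$. Call this action $\iota$. On $G(K')$ it is
$g\mapsto h\inv\,{}^t\tau(g)\inv h$. So $\iota$ preserves $\wi T(k')$, inducing
$u\mapsto\tau(u)\inv$ on $T(k')$ and the Galois action on \eqref{K2}. With
$\theta=(\si\rho)\inv\tau$, define also
\[
\iota(u,b_1,b_2)\ =\ \big(\tau(u)\inv,\ \theta(b_1),\ \theta(b_2)\big).
\]
This is an automorphism of $\cT(k')$. For, $\theta(b_1)=\rho\inv\tau(b_1)$, so
\[
N_{M/L_2}(\tau(u)\inv)\,=\,\tau\big(\rho(b_1)/b_1\big)
\,=\,\theta(b_1)/\rho\theta(b_1),
\]
and the other relation is checked in the same way.

\begin{lemma}\label{equivariant}
$\iota\circ\lambda=\lambda\circ\iota$.
\end{lemma}

\begin{proof}
The two maps induce the same map on $T(k')$, and they agree on
$k'^*\times k'^*$ by Lemma~\ref{lambda}(ii). Their quotient is therefore a
homomorphism $f\colon T(k')\to k'^*\times k'^*\times\zz$, natural in $\ell'$.
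View $T(k')$ as the group of $\ell'$-points of the torus $S=R_{k/\ell}T$.
Evaluate $f$ at the generic point of $S$, and at a product of two independent
generic points. This shows that the third component of the generic value is
$0$, and that the first two are multiplicative rational functions on $S_k$,
hence characters. The torus $S_k$ is anisotropic, so the generic value is
trivial. Every point is a quotient of two generic points, as in
Lemma~\ref{multiple}, so $f$ is trivial.
\end{proof}

\begin{proof}[Proof of Th.~\ref{bicyclic}]
Take $q\in M^*$ with $N_{M/k}(q)\in\ell$, and set $u=q/\tau(q)$. The matrix
$\diag(u\inv,q,\tau(q)\inv)$ lies in the special unitary group of the isotropic
form $h$ over the field $MK$. That group is perfect and is contained in $G(F)$.
Hence
\[
\vt(q)\ =\ \vt_G\big(\diag(u,1,1)\big)\ =\ \Theta(\wi u),
\]
where $\wi u$ is any lift of $\diag(u,1,1)$ to $E(F)$.

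As $\si\rho\theta=\tau$, the description of \eqref{Phi} provides a point
$\omega=(u,b_1,b_2)\in\cT(k)$ with $\iota(\omega)=\omega$ such that $B(\omega)$
represents $\Phi_\theta(q)$. By Lemma~\ref{equivariant}, $\lambda(\omega)$ is
fixed by $\iota$. So is the image of $\wi u$ in $\wi T(k)$. Their quotient is
thus a fixed element of \eqref{K2}. It lies in $\ell^*\times\ell^*\times\zz$,
which is the image of $K_2(F)$. By Lemma~\ref{multiple},
\[
\partial\vt(q)\ \equiv\ \partial\Theta\lambda(\omega)\ =\ jB(\omega)
\pmod{\Dec(M/k;\ell)+\lan[I]\ran}.
\]
The class $nB(\omega)$ is split by $L_2$, so it lies in $\Dec(M/k;\ell)$. We
may therefore replace $j$ by $\pm1$.

Thus $\partial\circ\vt$ is induced by the isomorphism $\pm\Phi_\theta$. Since
$\partial\circ\vt$ is well defined on the quotient \eqref{wiso}, $\Phi_\theta$
maps $\lan\Phi_\tau\inv[I]\ran$ into the subgroup of
$\Br(M/k;\ell)/\Dec(M/k;\ell)$ generated by $[I]$. These two cyclic groups have
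the same finite order, so the first maps onto the second. Hence
$\partial\circ\vt$ is an isomorphism.
\end{proof}

\section{Unitary $\SK$ when $\SK$ is trivial}

Wadsworth obtained elements of $\ker(\alpha)$ from the indecomposable algebras
of degree $8$ and exponent $2$ found by Amitsur, Rowen, and Tignol \cite{ART}.
We now show that for a suitable generic algebra of this kind the nonunitary
group vanishes altogether. The method is that of coflasque lattices, as in
\cite{CS}. Lattices have also been used by McKinnie to construct such
indecomposable algebras (see \cite[Remark~8.2]{W}).

\begin{theorem}\label{example}
There is a biquaternion division algebra $D$ with unitary involution $\tau$
such that $\SK(D)=1$ and $\SK(D,\tau)\cong\zz/2\zz$. For this algebra $\vt$ is
nonzero.
\end{theorem}

Let $\cG=(\zz/2\zz)^3$, and let $H$ be a subgroup of order $4$. For a
$\cG$-module $Y$, set
\[
\mathcal D(Y)\ =\ H^2(\cG,Y)\big/\big\lan H^2(\cG,\zz)\cup H^0(\cG,Y)\big\ran .
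\]
This is an additive functor of $Y$. It vanishes on permutation modules, because
characters of subgroups of $\cG$ extend to $\cG$. If $M/\ell$ is Galois with
group $\cG$, then $\mathcal D(M^*)=\Br(M/\ell)/\Dec(M/\ell)$, where
$\Dec(M/\ell)$ is generated by the classes split by a quadratic subextension.

\begin{lemma}\label{lattice}
There is a $\cG$-lattice $C$ such that
\begin{enumerate}[\upshape (i)]
\item $H^1(V,C)=0$ for every subgroup $V$ of $\cG$;
\item $\wh H\inv(H,C)=0$;
\item $\mathcal D(C)\cong\zz/2\zz$, generated by a class of order $2$ in
$H^2(\cG,C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to\Omega\to P_1\to P_0\to\ff_2\to0$ with $P_0,P_1$
finitely generated free $\zz[\cG]$-modules. Then
$\wh H^i(V,\Omega)=\wh H^{i-2}(V,\ff_2)$. Let $U$ run over the seven subgroups
of order $2$, and let $P=\bigoplus_U\zz[\cG/U]$. Since
$\Ext^1_{\cG}(\zz[\cG/U],\Omega)=H^1(U,\Omega)=\zz/2\zz$, there is an extension
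\[
0\lra\Omega\lra C\lra P\lra0
\]
whose seven components are all nonzero. On a summand $\wh H^i(U,\zz)$ of
$\wh H^i(V,P)$, the connecting map is cup product with the extension class
followed by corestriction. So for $i$ even, the image of
$\wh H^i(V,P)\to\wh H^{i+1}(V,\Omega)$ is
\begin{equation}\label{image}
\textstyle\sum_{U\subseteq V}\,\cors_{U\to V}\wh H^{i-1}(U,\ff_2).
\end{equation}

(i) For $i=0$, each corestriction in \eqref{image} is an isomorphism. Since
$H^1(V,P)=0$, we get $H^1(V,C)=0$.

(ii) For $i=-2$ and $V=H$, the group \eqref{image} is the image of
$\bigoplus_U H_2(U,\ff_2)\to H_2(H,\ff_2)$. The dual map is injective, as a
quadratic form on $H$ is determined by its values. So the connecting map is
onto. Since $\wh H\inv(H,P)=0$, we get $\wh H\inv(H,C)=0$.

(iii) Let $\gamma\in H^2(\cG,C)$ be the image of the generator of
$H^2(\cG,\Omega)=\zz/2\zz$. Let $e_U$ generate the invariants of $\zz[\cG/U]$.
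By the case $i=0$ above, $e_U+e_{U'}$ lifts to $H^0(\cG,C)$ whenever $U\ne U'$.
Cup this lift with a character which is nontrivial on $U$ and trivial on $U'$.
The result maps to the generator of the $U$-summand of $H^2(\cG,P)$. Hence
$\gamma$ generates $\mathcal D(C)$.

To see that $\gamma\ne0$ in $\mathcal D(C)$, take a $\cG$-extension
$M_1/\ell_1$ with a class $\beta\in\Br(M_1/\ell_1)$ of order $2$ which is not
in $\Dec(M_1/\ell_1)$. This exists by \cite{ART}; see \cite[Remark~8.2]{W}. As
$2\beta=0$, the class $\beta\in\Ext^2_\cG(\zz,M_1^*)$ comes from
$\Ext^2_\cG(\ff_2,M_1^*)$. So there is a $\cG$-map $\Omega\to M_1^*$ taking the
generator of $H^2(\cG,\Omega)$ to $\beta$. It extends to $C$, because
$\Ext^1_\cG(P,M_1^*)=0$ by Hilbert~90. The induced map
$\mathcal D(C)\to\mathcal D(M_1^*)$ takes $\gamma$ to the nonzero class of
$\beta$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{example}]
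Choose distinct primes $p_1,p_2,p_3\equiv1\pmod 8$, each a square modulo the
other two. Let $M_0=\qq(\sqrt{p_1},\sqrt{p_2},\sqrt{p_3})$. Identify $\cG$ with
$\Gal(M_0/\qq)$ so that $H$ fixes $k_0=\qq(\sqrt{p_1})$. All decomposition
groups in $\cG$ have order at most $2$. So $\Br(M_0/\qq)$ is generated by
classes ramified at exactly two places, each with decomposition group of order
$2$. Some character of $\cG$ is nontrivial on both of these groups, and its
quadratic field splits the class. Thus $\mathcal D(M_0^*)=0$. The same argument
gives $\Br(M_0/k_0)=\Dec(M_0/k_0)$, so $\wh H\inv(H,M_0^*)=0$ by
\cite[(3.9)]{W}.

Let $M$ be the quotient field of the group algebra $M_0[C]$, with $\cG$ acting
on both $M_0$ and $C$. The units of $M_0[C]$ form the module $M_0^*\oplus C$.
The quotient of $M^*$ by these units is a permutation module $P'$, as $M_0[C]$
is factorial. By Hilbert~90 and Lemma~\ref{lattice}(i) the extension splits, so
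\[
M^*\ \cong\ M_0^*\oplus C\oplus P' .
\]
By Lemma~\ref{lattice}, $\wh H\inv(H,M^*)=0$, and
$\mathcal D(M^*)\cong\zz/2\zz$ is generated by a Brauer class of order~$2$.

Set $\ell=M^{\cG}$ and $k=M^H$, and let
\[
D\ =\ (p_2,s)\otimes(p_3,t)\qquad\text{over}\quad k((s))((t)).
\]
This is an algebra as in \S\ref{semiram}, with $I$ split, and it carries the
involution $\tau$ described there. By \cite[Cor.~3.8 and (3.9)]{W},
\[
\SK(D)\ \cong\ \Br(M/k)/\Dec(M/k)\ \cong\ \wh H\inv(H,M^*)\ =\ 0 .
\]
By \cite[Prop.~8.1]{W} there is an exact sequence
\[
0\to\Br_2(M/\ell)/\Dec(M/\ell)\to\Br(M/k;\ell)/\Dec(M/k;\ell)
\to\Br(M/k)/\Dec(M/k),
\]
where $\Br_2$ denotes $2$-torsion. The first group is $\zz/2\zz$ and the last
is $0$. So $\SK(D,\tau)\cong\zz/2\zz$ by \eqref{wformula}, and $\vt\ne0$ by
Th.~\ref{bicyclic}.
\end{proof}

\end{document}
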